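\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\renewcommand{\O}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\begin{document}

\title{A short proof of the partial difference equations for nearest neighbor recurrence coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Assche proved that the nearest neighbor recurrence coefficients of multiple orthogonal polynomials obey three partial difference equations. We give a short, self-contained proof for any number of measures. Two of the equations are read off together from the expansion of $P_{\vec{n}+\vec{e}_i+\vec{e}_j}/P_{\vec{n}}$ at infinity, and the third follows from computing one integral in two ways. The proof needs no transfer matrices and no determinant identities.
\end{abstract}

\section{Introduction}

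Let $\mu$ be a positive measure on the real line with infinite support and finite moments. Its monic orthogonal polynomials obey
\begin{equation} \label{three}
   xP_n(x) = P_{n+1}(x) + b_n(\mu) P_n(x) + a_n^2(\mu) P_{n-1}(x),
\end{equation}
and by Favard's theorem the only constraints on the coefficients are that $b_n$ is real and $a_n^2$ is positive. With several measures, the recurrence coefficients are tied to one another by nonlinear equations. These equations are the subject of this note.

Take positive measures $\mu_1,\ldots,\mu_r$ on the real line with finite moments. For $\vec{n}=(n_1,\ldots,n_r)\in\mathbb{N}^r$, where $\mathbb{N}=\{0,1,2,\ldots\}$, put $|\vec{n}|=n_1+\cdots+n_r$ and consider the conditions
\begin{equation} \label{orth}
   \int x^p P(x)\, d\mu_\ell(x) = 0, \qquad 0\leq p\leq n_\ell-1, \quad 1\leq \ell\leq r.
\end{equation}
On polynomials $P$ of degree less than $|\vec{n}|$ they form a square linear system, and $\vec{n}$ is called \textit{normal} when this system is nonsingular. In other words, $\vec{n}$ is normal if no nonzero polynomial of degree less than $|\vec{n}|$ satisfies \eqref{orth}. Then \eqref{orth} has exactly one monic solution of degree $|\vec{n}|$, the \textbf{type II multiple orthogonal polynomial} $P_{\vec{n}}$. See \cite[Chapter 23]{Ismail} for the general theory.

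When every multi-index is normal, \eqref{three} is replaced by the \textbf{nearest neighbor recurrence relations}
\begin{equation} \label{rec}
   xP_{\vec{n}}(x) = P_{\vec{n}+\vec{e}_k}(x) + b_{\vec{n},k}P_{\vec{n}}(x)
   + \sum_{\ell=1}^r a_{\vec{n},\ell}P_{\vec{n}-\vec{e}_\ell}(x), \qquad 1\leq k\leq r.
\end{equation}
Here $\vec{e}_1,\ldots,\vec{e}_r$ is the standard basis, and as usual $a_{\vec{n},\ell}=0$ and $P_{\vec{n}-\vec{e}_\ell}=0$ if $n_\ell=0$. The main result of Van Assche \cite[Thm.~3.2]{VA} is a system of three partial difference equations for the coefficients in \eqref{rec}. It is used to compute these coefficients \cite{FHVA} and to characterize them \cite{ADVA,KV}.

The proof in \cite{VA} writes \eqref{rec} with transfer matrices of order $r+1$, shows by linear independence that two products of such matrices agree, and compares their entries. Doliwa \cite{Dol} gave proofs based on determinants of moments. In \cite[\S 3.2]{Dol} the first equation is immediate from the formula for $b_{\vec{n},k}$ in terms of subleading coefficients and the third takes one Sylvester identity, while the second takes several determinant identities. Vaktn\"as and Kozhan \cite[\S 5]{VK} obtained analogous equations on the unit circle, and they shortened the argument in that setting by comparing coefficients in place of using transfer matrices.

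Our simplification is to work with the ratios $P_{\vec{n}+\vec{e}_k}/P_{\vec{n}}$. They are familiar from asymptotics for large $|\vec{n}|$ \cite{VAratio}, but here we fix $\vec{n}$ and let $x\to\infty$. The product of two consecutive ratios then gives the first two equations at once. We do not know an earlier proof along these lines. For the third equation we use two known relations between integrals of neighboring polynomials. They appear for $r=2$ in \cite[\S 2]{VA}, where they come from a Riemann-Hilbert problem, and in determinantal form in \cite{Dol}. Each of them takes a single integration.

In Section 2 we derive \eqref{rec} from the definitions, so that the proof depends on no outside result. Section 3 contains the partial difference equations and their proof, and Section 4 applies them to multiple Laguerre polynomials.

\section{The recurrence relations}

This section is standard, see \cite[Thm.~23.1.11]{Ismail}. Write
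\[   h_{\vec{n},\ell} = \int x^{n_\ell} P_{\vec{n}}(x)\, d\mu_\ell(x). \]

\begin{theorem} \label{thm:rec}
Let every multi-index in $\mathbb{N}^r$ be normal. Then no $h_{\vec{n},\ell}$ vanishes, the relations \eqref{rec} hold with uniquely determined coefficients, and
\begin{equation} \label{ha}
   h_{\vec{n},\ell} = a_{\vec{n},\ell}\, h_{\vec{n}-\vec{e}_\ell,\ell}, \qquad n_\ell\geq 1.
\end{equation}
\end{theorem}

\begin{proof}
If $h_{\vec{n},\ell}=0$, then $P_{\vec{n}}$ satisfies the conditions \eqref{orth} for $\vec{n}+\vec{e}_\ell$ and has degree less than $|\vec{n}|+1$. This contradicts the normality of $\vec{n}+\vec{e}_\ell$.

Fix $\vec{n}$ and $k$, and let $E$ be the left side of \eqref{rec} minus the right side, with the coefficients still to be chosen. Exactly one value of $b_{\vec{n},k}$ makes $\deg E<|\vec{n}|$. For $n_\ell\geq1$ and $p\leq n_\ell-1$, only the terms $xP_{\vec{n}}$ and $a_{\vec{n},\ell}P_{\vec{n}-\vec{e}_\ell}$ can contribute to $\int x^pE\,d\mu_\ell$, so that
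\[   \int x^p E(x)\, d\mu_\ell(x) = \begin{cases}
        0, & 0\leq p\leq n_\ell-2, \\
        h_{\vec{n},\ell} - a_{\vec{n},\ell}\,h_{\vec{n}-\vec{e}_\ell,\ell}, & p=n_\ell-1.
     \end{cases} \]
Since $\vec{n}$ is normal, $E=0$ if and only if $b_{\vec{n},k}$ has the value above and \eqref{ha} holds. In particular $a_{\vec{n},\ell}$ does not depend on $k$.
\end{proof}

\section{Partial difference equations}

The proof below is the same for every $r$, so the case of two measures \cite[Thm.~3.1]{VA} needs no separate treatment. We abbreviate
\[   s_{\vec{n}} = \sum_{\ell=1}^r a_{\vec{n},\ell}. \]

\begin{theorem}[Van Assche] \label{thm:main}
Let every multi-index in $\mathbb{N}^r$ be normal and let $1\leq i\neq j\leq r$. For all $\vec{n}\in\mathbb{N}^r$,
\begin{align}
   b_{\vec{n}+\vec{e}_i,j} - b_{\vec{n},j} &= b_{\vec{n}+\vec{e}_j,i} - b_{\vec{n},i}, \label{pde1} \\
   s_{\vec{n}+\vec{e}_j} - s_{\vec{n}+\vec{e}_i} &=
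     b_{\vec{n}+\vec{e}_j,i}\, b_{\vec{n},j} - b_{\vec{n},i}\, b_{\vec{n}+\vec{e}_i,j}. \label{pde2}
\end{align}
If $n_i\geq 1$, so that $\vec{n}-\vec{e}_i$ is a multi-index, then also
\begin{equation} \label{pde3}
   \frac{a_{\vec{n},i}}{a_{\vec{n}+\vec{e}_j,i}}
   = \frac{b_{\vec{n}-\vec{e}_i,j}-b_{\vec{n}-\vec{e}_i,i}}{b_{\vec{n},j}-b_{\vec{n},i}},
\end{equation}
and both denominators are nonzero.
\end{theorem}

\begin{proof}
Divide \eqref{rec} by $P_{\vec{n}}$. Since the polynomials are monic,
\begin{equation} \label{ratio}
   \frac{P_{\vec{n}+\vec{e}_k}(x)}{P_{\vec{n}}(x)} = x - b_{\vec{n},k} - \frac{s_{\vec{n}}}{x} + \O(1/x^2), \qquad x\to\infty.
\end{equation}
Multiplying these expansions for the steps $\vec{n}\to\vec{n}+\vec{e}_i\to\vec{n}+\vec{e}_i+\vec{e}_j$ gives
\[   \frac{P_{\vec{n}+\vec{e}_i+\vec{e}_j}(x)}{P_{\vec{n}}(x)}
     = x^2 - (b_{\vec{n},i}+b_{\vec{n}+\vec{e}_i,j})\,x
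       + (b_{\vec{n},i}\,b_{\vec{n}+\vec{e}_i,j} - s_{\vec{n}+\vec{e}_i} - s_{\vec{n}}) + \O(1/x). \]
The left side is symmetric in $i$ and $j$, hence so are the two expressions in parentheses. These two symmetries are \eqref{pde1} and \eqref{pde2}.

Next put $\kappa_{\vec{n}}=b_{\vec{n},i}-b_{\vec{n},j}$. The cases $k=i$ and $k=j$ of \eqref{rec} give $P_{\vec{n}+\vec{e}_j}=P_{\vec{n}+\vec{e}_i}+\kappa_{\vec{n}}P_{\vec{n}}$. Integrating this against $x^{n_i}\,d\mu_i$ we get
\begin{equation} \label{hk}
   h_{\vec{n}+\vec{e}_j,i} = \kappa_{\vec{n}}\, h_{\vec{n},i}.
\end{equation}
For $n_i\geq1$, apply \eqref{hk} and \eqref{ha} in both orders:
\[   \kappa_{\vec{n}}\, a_{\vec{n},i}\, h_{\vec{n}-\vec{e}_i,i}
     = h_{\vec{n}+\vec{e}_j,i}
     = a_{\vec{n}+\vec{e}_j,i}\, \kappa_{\vec{n}-\vec{e}_i}\, h_{\vec{n}-\vec{e}_i,i}. \]
The middle term is nonzero, hence so is every factor on either side, and \eqref{pde3} follows by division.
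\end{proof}

The boundary values are immediate. The polynomial $P_{n\vec{e}_j}$ is the monic orthogonal polynomial of degree $n$ for $\mu_j$, and \eqref{rec} with $\vec{n}=n\vec{e}_j$ and $k=j$ is \eqref{three}. Hence
\begin{equation} \label{boundary}
   b_{n\vec{e}_j,j}=b_n(\mu_j) \quad (n\geq0), \qquad a_{n\vec{e}_j,j}=a_n^2(\mu_j) \quad (n\geq1).
\end{equation}

The proof also shows what each equation depends on. For \eqref{pde1} and \eqref{pde2} we used no orthogonality: they hold for any monic polynomials $P_{\vec{n}}$ of degree $|\vec{n}|$ that satisfy \eqref{rec}. The measures enter only in \eqref{pde3}, and their positivity plays no role. The same proof therefore covers complex moment functionals for which every multi-index is normal.

\section{An example}

Multiple Laguerre polynomials of the first kind correspond to the weights $x^{\alpha_j}e^{-x}$ on $(0,\infty)$, where $\alpha_j>-1$ and $\alpha_i-\alpha_j\notin\mathbb{Z}$ for $i\neq j$. All multi-indices are normal, and by \cite[\S 5.3]{VA}
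\[   b_{\vec{n},k} = |\vec{n}|+n_k+\alpha_k+1. \]
There $a_{\vec{n},i}$ is found from a Rodrigues formula and $s_{\vec{n}}$ from a contour integral. Both also follow from Theorem \ref{thm:main} and the Laguerre values $a_n^2(\mu_i)=n(n+\alpha_i)$.

For $n_i\geq1$ and $j\neq i$, equation \eqref{pde3} reads
\[   \frac{a_{\vec{n}+\vec{e}_j,i}}{a_{\vec{n},i}} = \frac{n_i-n_j+\alpha_i-\alpha_j}{n_i-n_j-1+\alpha_i-\alpha_j}. \]
Starting from \eqref{boundary} at $n_i\vec{e}_i$, the product telescopes to
\[   a_{\vec{n},i} = n_i(n_i+\alpha_i)\prod_{j\neq i}\frac{n_i+\alpha_i-\alpha_j}{n_i-n_j+\alpha_i-\alpha_j}. \]
Equation \eqref{pde2} reads $s_{\vec{n}+\vec{e}_j}-s_{\vec{n}+\vec{e}_i}=n_j+\alpha_j-n_i-\alpha_i$. It follows that
\[   s_{\vec{n}} = \sum_{j=1}^r n_j\alpha_j + \frac12\Bigl(|\vec{n}|^2+\sum_{j=1}^r n_j^2\Bigr), \]
because the two sides change by the same amount when one unit is moved from one component of $\vec{n}$ to another, and they agree at $|\vec{n}|\,\vec{e}_1$.

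\begin{thebibliography}{9}

\bibitem{ADVA} A.I. Aptekarev, M. Derevyagin, W. Van Assche,
\textit{Discrete integrable systems generated by Hermite-Pad\'e approximants},
Nonlinearity \textbf{29} (2016); arXiv:1409.4053.

\bibitem{Dol} A. Doliwa,
\textit{Determinantal approach to multiple orthogonal polynomials, and the corresponding integrable equations},
arXiv:2312.15509.

\bibitem{FHVA} G. Filipuk, M. Haneczok, W. Van Assche,
\textit{Computing recurrence coefficients of multiple orthogonal polynomials},
Numer. Algorithms \textbf{70} (2015); arXiv:1406.0364.

\bibitem{Ismail} M.E.H. Ismail,
\textit{Classical and Quantum Orthogonal Polynomials in One Variable},
Encyclopedia of Mathematics and its Applications \textbf{98}, Cambridge University Press, 2005.

\bibitem{KV} R. Kozhan, M. Vaktn\"as,
\textit{Christoffel transform and multiple orthogonal polynomials},
arXiv:2407.13946.

\bibitem{VK} M. Vaktn\"as, R. Kozhan,
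\textit{Szeg\H{o} recurrence for multiple orthogonal polynomials on the unit circle},
arXiv:2404.18666.

\bibitem{VA} W. Van Assche,
\textit{Nearest neighbor recurrence relations for multiple orthogonal polynomials},
J. Approx. Theory \textbf{163} (2011), 1427--1448; arXiv:1104.3778.

\bibitem{VAratio} W. Van Assche,
\textit{Ratio asymptotics for multiple orthogonal polynomials},
arXiv:1408.1829.

\end{thebibliography}

\end{document}
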